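\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Expl}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}

\title{On logarithmic fiber spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Kawamata \cite{Kawamata} constructed a cohomological mixed Hodge complex on
each fiber of a weakly semistable morphism onto a smooth variety.
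We replace such a morphism by any projective, log smooth and saturated morphism
$f: X \to Y$ of fs log analytic spaces, and constant coefficients by any graded
polarized variation of log mixed Hodge structure.
The base may be a log point of any rank, so a fiber need not be a limit of
smooth varieties, and $f$ may have a horizontal boundary.
We construct the mixed Hodge complex in this generality, and we prove that the
higher direct images are again graded polarizable variations of log mixed Hodge
structure (Theorem~\ref{main}).
The last statement is the one expected by Kato, Nakayama and Usui
\cite[5.1.1]{KNU6}; see also \cite[\S3]{KNU-DB}.
Over a non-reduced base, the conditions on the graded quotients are understood
point by point, as explained after Definition~\ref{LMH}.

Over a log smooth base, such questions belong to the theory of admissible
variations \cite{Kashiwara}, \cite{MHM}; see \cite{KMN} for the pure and
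vertical case, and \cite{IKN} for the Hodge spectral sequence.
Over other bases, Fujisawa and Nakayama treated constant coefficients and
vertical $f$, when the log rank of $Y$ is at most one \cite{FN1} and, using
\cite{Fujisawa}, when $f$ is semistable \cite{FN2}.
A case of relative dimension one is studied in \cite[\S5.2]{KNU6}.
In the mixed case one must also construct relative monodromy filtrations on the
boundary of the monodromy cone.
Their existence follows neither from the purity of the graded quotients nor from
the case of log rank one (Example~\ref{example}).

In \S1 we choose a semistable model which refines a barycentric subdivision.
On its fibers the coefficients extend to local smoothings (\S2).
We define the weight filtration topologically in \S3, and we show in \S4 that
the log de Rham complex of a fiber comes from a mixed Hodge module.
We study its monodromy in \S5.
In \S6 we show that the weight filtration does not depend on the model, and we
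prove the main theorem.

Analytic spaces are Hausdorff.
A projective morphism is a proper morphism with a relatively ample line bundle.
Local systems have rational coefficients; lattices, if given, are simply carried
along.
We omit most Tate twists.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Semistable model}

For a point $x$ of an fs log analytic space, let $Q_x$ be the stalk of the log
structure modulo units, and let $\sigma_x = \Hom(Q_x, \RR_{\ge 0})$.
We write $T_Q$ for the affine toric variety of a monoid $Q$.

Throughout the paper $f: X \to Y$ is projective, log smooth and saturated.
We may assume that its relative dimension $d$ is constant.
Near a point $x$ over $y$, the space $X$ is open in
\begin{equation}\label{chart}
Y \times_{T_{Q_y}} T, \qquad T = T_{Q_x} \times \CC^e .
\end{equation}
The morphism $f$ is flat with reduced fibers, and a base change of $f$ has the
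usual fiber product as its underlying space.

\begin{Defn}
We call $f$ {\it semistable} if the monoids $Q_y$ are free and $f$ is locally a
strict base change of a map
\[
Z = \Delta^n \to \Delta^r, \qquad t_j = \prod_{i \in I_j} x_i
\quad (1 \le j \le r).
\]
Here $I_0, I_1, \dots, I_r$ are disjoint sets of indices, of which only $I_0$
may be empty, and the log structures are given by
$B = \{\prod_{j \ge 0}\prod_{i \in I_j} x_i = 0\}$ and $\{t_1 \cdots t_r = 0\}$.
The indices in $I_0$ are called {\it horizontal}.
If $Y$ is a log point of rank $r$, then $X$ is locally the fiber over the
origin, and we call $Z$ a {\it local smoothing} of $X$.
\end{Defn}

The following was conjectured by Abramovich and Karu \cite{AK}.
An alteration of a conical complex is a subdivision followed by a passage to
sublattices of finite index.

\begin{Thm}[Adiprasito-Liu-Temkin {\cite[Theorem 2.7]{ALT}}]\label{ALT}
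Let $\Sigma \to \Lambda$ be a map of finite conical complexes.
There are a projective alteration $\Lambda' \to \Lambda$ and a projective
subdivision $\Sigma'$ of $\Sigma \times_{\Lambda} \Lambda'$ such that $\Sigma'$
and $\Lambda'$ are regular, and every cone of $\Sigma'$ is mapped onto a cone of
$\Lambda'$, surjectively on the lattices.
\end{Thm}

\begin{Defn}
A {\it model} of $f$ over an open set $U \subset Y$ is a projective semistable
morphism $f': X' \to Y'$, where $Y' \to U$ is a log modification followed by a
root construction, and $X'$ is a projective log modification of
$X \times_Y Y'$.
The model is {\it good} if the resulting subdivision of every $\sigma_x$ refines
the barycentric subdivision.

Let $E = f^{-1}(y)$, and let $y' \to y$ be a morphism of log points.
A {\it model} of $E$ over $y'$ is a projective log modification
$E' \to E \times_y y'$ which is semistable over $y'$.
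\end{Defn}

Thus $Y'$ is a Deligne-Mumford stack, and the fibers of $f'$ are models of the
fibers of $f$.

\begin{Prop}\label{good model}
There is a good model over every relatively compact open set $U \subset Y$.
\end{Prop}

\begin{proof}
Over a compact neighborhood of the closure of $U$, only finitely many
isomorphism classes of cones $\sigma_y$ and of maps $\sigma_x \to \sigma_{f(x)}$
occur.
Glue the former along all isomorphisms of faces, and glue the sources of the
latter along all isomorphisms of faces which are compatible with the maps.
We get a map $\Sigma \to \Lambda$ of finite complexes in which a cone may be
glued to itself.
Subdivide $\Sigma$ barycentrically once and $\Lambda$ twice.
Pull the subdivision of $\Lambda$ back to $\Sigma$, and subdivide the result
barycentrically twice more.
Two barycentric subdivisions remove all self-gluing, so Theorem~\ref{ALT} now
applies.
It gives compatible projective alterations of all the $\sigma_y$ and $\sigma_x$,
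which define $Y'$ and $X'$.
By compactness, $f'$ has a relatively ample line bundle over $U$.
\end{proof}

\begin{Lem}\label{fiber of model}
Let $\pi: E' \to E$ be a model of a fiber.

(1) We have $R\pi_*\cO_{E'} = \cO_E$ and
$\pi^*\Omega^p_{E}(\log) = \Omega^p_{E'}(\log)$, where the log forms are
relative to the log points.

(2) Assume that $E'$ is a fiber of a good model, and let $x' \in E'$ lie over
$x$.
Then $\pi$ maps a neighborhood of $x'$ into a single closed stratum
$T_0 = T_{Q_0} \times \CC^e$ of the chart (\ref{chart}).
Here $Q_0$ is a face of $Q_x$, and $T_0$ is contained in $E$ near $x$.
\end{Lem}

\begin{proof}
(1) Extend $y' \to y$ to a map $\CC^r \to T_{Q_y}$ given by monomials with
non-zero coefficients.
Then $T \times_{T_{Q_y}} \CC^r$ is a normal toric variety, and $\pi$ is locally
the fiber over $0 \in \CC^r$ of a proper birational toric morphism onto it.
The first equality holds for this toric morphism.
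It passes to the fiber because both varieties are flat over $\CC^r$.
The second holds because log modifications are log \'etale.

(2) The branches of $E'$ at $x'$ correspond to the faces $\beta$ of
$\sigma_{x'}$ which map isomorphically onto $\sigma_{y'}$.
Such a branch is mapped into the closed stratum attached to the smallest face
$\bar\beta$ of $\sigma_x$ containing $\beta$.
This stratum lies in $E$, since the image of $\bar\beta$ meets the interior of
$\sigma_y$.
Now $\sigma_{x'}$ lies in one simplex of the barycentric subdivision, so the
faces $\bar\beta$ are totally ordered.
The stratum attached to the smallest of them contains all the others.
Since $E'$ is reduced, $\pi$ factors through this stratum.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Real oriented blowing-up}

We write $\rho_X: X^{\#} \to X$ for the space of Kato and Nakayama \cite{KN},
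and $\cO_{X^{\#}}$ for its structure sheaf, which contains the logarithms of the
log coordinates.
A root construction does not change $X^{\#}$.
Since $f$ is saturated, the formation of $f^{\#}$ commutes with base change.
For $\bar y \in Y^{\#}$ over $y$, we put $\bar D = (f^{\#})^{-1}(\bar y)$, and we
denote by $\rho: \bar D \to E$ the projection.

\begin{Thm}[\cite{KaN}, {\cite[\S\S5, 6]{IKN}}]\label{comparison}
(1) For a proper log smooth morphism $g$, the functors $R^mg^{\#}_*$ take local
systems to local systems.
If $g$ is a log modification, then $g^{\#}$ is surjective with acyclic fibers.

(2) Let $L$ be a local system on $X^{\#}$, and let $V$ be a vector bundle on $X$
with an isomorphism
$\cO_{X^{\#}} \otimes L \cong \cO_{X^{\#}} \otimes_{\cO_X} V$.
Then $V$ has a log connection, and there is an isomorphism
\[
\cO_{Y^{\#}} \otimes R^mf^{\#}_*L \cong
\cO_{Y^{\#}} \otimes_{\cO_Y} R^mf_*(\Omega^{\bullet}_{X/Y}(\log) \otimes V)
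\]
compatible with the connections and with base change.
A choice of values for the logarithms at $\bar y$ gives
$R\rho_*(L_{\CC}|_{\bar D}) \cong \Omega^{\bullet}_E(\log) \otimes V$.
\end{Thm}

The isomorphisms in (2) come from the relative log Poincar\'e lemma, which is
local on $X \times_Y Y^{\#}$.
Locally $L$ is unipotent, so the case of constant coefficients implies the
general case.

We write $W(N)[k]$ for the monodromy filtration of a nilpotent operator $N$,
centered at $k$.
The {\it relative monodromy filtration} $M(N,W)$, if it exists, is the
filtration $M$ with $NM_a \subset M_{a-2}$ which induces $W(N)[k]$ on each
$\Gr^W_k$.
It is unique, and it is given by a universal formula in $N$ and $W$
\cite[1.6.13]{Weil2}.

\begin{Defn}
Let a cone $\sigma$ act linearly on a real vector space $G$ by commuting
nilpotent operators.
Let $F$ be a filtration of $G_{\CC}$ with $NF^p \subset F^{p-1}$ for
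$N \in \sigma$.
We call $(G,F)$ a {\it nilpotent orbit} of weight $k$ if there is a form $S$,
for which these operators are skew, such that $\exp(\sqrt{-1}N)F$ is a Hodge
structure of weight $k$ polarized by $S$ for all $N$ deep enough in $\sigma$.
If $W$ is a filtration stable under $\sigma$, we call $(G,W,F)$ a
{\it mixed nilpotent orbit} if each $\Gr^W_k$ is a nilpotent orbit of weight $k$
and $M(N,W)$ exists for all $N \in \sigma$.
\end{Defn}

We shall use the following known facts.

\begin{itemize}
\item[(N1)] (\cite{CK82}, \cite{CKS86})
$(G,F,S)$ is a nilpotent orbit if and only if $M = W(N)[k]$ is the same for all
interior points $N$ of $\sigma$, and $(M,F)$ is a mixed Hodge structure
polarized by $S$ and each such $N$.
In this case $W(N+N') = M(N',W(N))$ for $N, N' \in \sigma$, and the primitive
part of $\Gr^{W(N)}_a$ is a nilpotent orbit of weight $k+a$ for
$S(\cdot, N^a\cdot)$.
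One can change $F$ so that $(M,F)$ splits over $\RR$.

\item[(N2)] (\cite{CKS87})
For $N \in \sigma$, the space $G/\ker N \cong NG$ with the form
$S(\cdot, N\cdot)$ is again a nilpotent orbit, up to a shift of $F$.

\item[(N3)] (\cite[4.4.1]{Kashiwara})
In the definition of a mixed nilpotent orbit, it is enough that $M(N,W)$ exist
for a set of generators of $\sigma$.
Then $M(N,W)$ is constant on the interior of $\sigma$.

\item[(N4)] (\cite[3.2.9]{Kashiwara}, \cite[1.5]{MHM})
If $M = M(N,W)$ exists on an object of an abelian category, then the filtration
$W$ of $\Gr^M$ has a functorial splitting
$\Gr^M \cong \bigoplus_k \Gr^M\Gr^W_k$.
\end{itemize}

\begin{Defn}\label{LMH}
A {\it graded polarized variation of log mixed Hodge structure}
$H = (L,W,V,F)$ on $X$ consists of $L$ and $V$ as in
Theorem~\ref{comparison}~(2), a finite filtration $W$ of $L$ by local systems,
flat forms $S_k$ on the $\Gr^W_kL$, and a finite filtration $F$ of $V$ by
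subbundles.
We require:

(1) $\nabla F^p \subset \Omega^1_X(\log) \otimes F^{p-1}$.

(2) Let $\bar x \in X^{\#}$ lie over $x$.
Let $\sigma_x$ act on $L_{\bar x}$ by the logarithms of the monodromies, and
transfer $F$ to $L_{\bar x}$ by giving values to the logarithms of the
coordinates.
Then $(L_{\bar x}, W, F)$ is a mixed nilpotent orbit with the forms $S_k$.
\end{Defn}

By the results of \cite{Kashiwara}, this is the notion of \cite[1.3]{KNU3} in
the graded polarized case, together with Griffiths transversality.

If $X$ is reduced, then $\Gr_F\Gr^WV$ is locally free.
Indeed, the functions $\dim (F^p \cap W_k)$ are upper semicontinuous, and by
Hodge symmetry their sum over $p \ge p_0$, for $p_0 \ll 0$, is determined by the
ranks of the $\Gr^W_aL$.
Each $\Gr^W_kH$ is then a variation of polarized log Hodge structure.
On a non-reduced space we impose the conditions on $\Gr^W$ only at the points.
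In particular, we neither assume nor prove that $\Gr_F\Gr^W$ is locally free
there.

\begin{Expl}\label{example}
On a log point of rank two, take a basis $e_0, e_1, e_2$ and put
\[
W_{-2} = 0, \quad W_{-1} = \langle e_1, e_2 \rangle, \quad W_0 = L, \qquad
F^1 = 0, \quad F^0 = \langle e_0, e_1 \rangle, \quad F^{-1} = V.
\]
Let $N_1e_0 = e_2$ and $N_2e_1 = e_2$, the other values being zero.
The graded quotients are nilpotent orbits, and $M(N,W)$ exists for all interior
$N$.
So every pull-back to a log point of rank one satisfies Definition~\ref{LMH}.
However, $M(N_1,W)$ does not exist.
\end{Expl}

We say that $H$ is {\it smoothable} on a semistable fiber if every point has a
local smoothing $Z$ with the following property: $H$ is the restriction of the
canonical extension of a graded polarized admissible variation of mixed Hodge
structure $\tilde H$ on $Z \setminus B$ with unipotent monodromy.
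Griffiths transversality is an obstruction to this in general.
A good model removes it.

\begin{Prop}\label{smoothable}
The pull-back of $H$ to any fiber $E'$ of a good model is smoothable.
\end{Prop}

\begin{proof}
Take $x'$, $x$ and $T_0 \subset T$ as in Lemma~\ref{fiber of model}~(2).
Near $x$, the chart gives a trivialization $V = L_{\bar x} \otimes \cO$ in which
$W$ and the $S_k$ are constant.
An element $\theta \in \Hom(Q_x, \CC)$, regarded as a log vector field, acts by
$\theta + \nu_{\theta}$ with $\nu_{\theta}$ constant and nilpotent.
These data extend to $T$.

The inclusion $Q_0 \subset Q_x$ defines a retraction $p: T \to T_0$.
We put $\tilde F = p^*(F|_{T_0})$.
The fields $\theta$ and the coordinate fields of $\CC^e$ commute with $p^*$, so
$\tilde F$ satisfies Griffiths transversality on $T$.
Since $T_0$ is reduced, $\Gr_{\tilde F}\Gr^W$ is locally free and the first
bilinear relations hold.

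By lifting the chart and the coordinates, we extend $E' \to T$ to a morphism of
log spaces $Z \to T$, where $Z$ is a local smoothing at $x'$.
We pull all the data back to $Z$.
On $E'$ we recover $H$, because $p$ is the identity on $T_0$.
In particular we have a mixed nilpotent orbit at $x'$.
A holomorphic filtration which satisfies transversality and the first bilinear
relation, and which gives a nilpotent orbit at the origin, defines a polarized
variation near the origin \cite[Theorem 2.8]{CK89}.
So after shrinking $Z$ we get a graded polarized variation on $Z \setminus B$.
Its Hodge filtration extends with locally free $\Gr_F\Gr^W$, and the relative
monodromy filtrations exist along the components of $B$.
Hence it is admissible \cite[4.5.2]{Kashiwara}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Weight filtration}

In this section $f$ is semistable.
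We define the weight filtration of the higher direct images by the formula of
Steenbrink and Zucker \cite{SZ} and Kashiwara \cite{Kashiwara}, applied to the
horizontal coordinates only.

Recall that a unipotent perverse sheaf $\mathcal{K}$ on a polydisk,
constructible along the coordinate strata, is described by vector spaces
$\mathcal{K}_A$, indexed by the sets $A$ of coordinates, and by maps
$\text{can}_i$ and $\text{var}_i$ between them.
Their composite is the logarithm $\nu_i$ of the monodromy around $x_i = 0$.
The functors $\mathcal{K} \mapsto \mathcal{K}_A$ are exact, and their sum is
faithful.

Let $X^{\flat}$ be the space obtained by blowing up only the non-horizontal
coordinates.
Then $f^{\#}$ factors as
\[
X^{\#} \xrightarrow{\ h\ } X^{\flat} \xrightarrow{\ f^{\flat}\ } Y^{\#}.
\]
The fibers $\bar D^{\flat}$ of $f^{\flat}$ are compact topological manifolds of
dimension $2d$, with a locally constant orientation \cite{NO}.
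Locally $X^{\flat}$ is the product of a locally contractible space and
$\Delta^{I_0}$.
We call a complex on $X^{\flat}$ {\it relatively perverse} if it is locally the
pull-back of a perverse sheaf on $\Delta^{I_0}$ as above, shifted so that local
systems are in degree $0$.
These complexes form a stack of abelian categories.
The complex $K = Rh_*L$ is one of them.
It has $K_J = L$, $\text{can}_i = \nu_i$ and $\text{var}_i = 1$.

\begin{Defn}\label{weight}
Put $(\nu * W)_k = \nu W_{k+1} + M(\nu,W)_k \cap W_k$.
For $J = \{i_1, \dots, i_l\} \subset I_0$, we define
\[
(W_kK)_J = (\nu_{i_1} * \dots * \nu_{i_l} * W)_{k-l}.
\]
We define $W_{k+m}R^mf^{\#}_*L$ to be the image of $R^mf^{\flat}_*W_kK$.
\end{Defn}

For an admissible variation on the complement of the coordinate hyperplanes,
this formula is meaningful and does not depend on the order of the indices.
Up to a shift by the dimension, it gives the weight filtration of the open
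direct image as a mixed Hodge module (\cite[\S\S3.4, 5.5]{Kashiwara},
\cite[\S3.c]{MHM}).
This applies to the mixed nilpotent orbit at each point of $X$.
The filtration of $K_J$ is stable under all the local monodromies and their
logarithms, so it does not depend on the coordinates.
Hence the $W_kK$ are defined globally.

\begin{Prop}\label{Gr}
(1) $\Gr^W_kK$ is the direct sum of the intersection complexes of local systems
$L_{J,k}$ on the horizontal strata.
Each $L_{J,k}$ has a flat form which is constructed from $L$, $W$ and the $S_a$
alone.
Whenever these data underlie an admissible variation, this form polarizes the
variation of Hodge structure on $L_{J,k}$.

(2) The sheaves $R^mf^{\flat}_*W_kK$ and $R^mf^{\flat}_*\Gr^W_kK$ are local
systems.
\end{Prop}

\begin{proof}
(1) The decomposition is the decomposition of a pure Hodge module by strict
supports.
It is unique, hence global.
Put $\nu_J = \sum_{i \in J} \nu_i$ and $M^J = M(\nu_J, W)$.
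Along the stratum of $J$, the space $K_J$ carries a mixed Hodge structure with
weight filtration $M^J$, and $L_{J,k}$ is a pure subquotient of it
\cite[\S5.6]{Kashiwara}.
So $L_{J,k}$ is a subquotient of a graded piece of $M^J$.
By (N4) we have $\Gr^{M^J}L = \bigoplus_a \Gr^{M^J}\Gr^W_aL$.
Each summand is polarized by $S_a$ and the Lefschetz decomposition for $\nu_J$.
A subquotient inherits a polarization by taking an orthogonal complement.
None of these operations involves $F$.

(2) Any complex with locally constant cohomology along the horizontal strata is
obtained, by finitely many cones, from the direct images of local systems on the
open strata.
The closure of a stratum, with the log structure given by the remaining
coordinates, is proper and log smooth over $Y$.
So Theorem~\ref{comparison}~(1) applies.
\end{proof}

The forms in (1) extend uniquely to the intersection complexes, and give a
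pairing
\begin{equation}\label{pairing}
S_k: \Gr^W_kK \otimes \Gr^W_kK \to \QQ_{X^{\flat}} .
\end{equation}
On the summand of $J$ we use the sign convention of \cite{MHP} for a variety of
dimension $d - |J|$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Relative log de Rham complex}

In this section and the next, $E$ is projective and semistable over a log point
of rank $r$, and $H$ is smoothable on $E$.
We show that the log de Rham complex of $H$ comes from a mixed Hodge module.
For constant coefficients and a one-parameter degeneration, a closely related
description by $\cD$-modules is due to Chen \cite{Chen}.

We use the following results of Saito.

\begin{itemize}
\item[(S1)] (\cite[3.11, 3.27]{MHM})
Let $\tilde H$ be an admissible variation on $Z \setminus B$ with unipotent
monodromy.
The open direct image of $\tilde H[n]$ is a mixed Hodge module $\cM$.
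Its filtered de Rham complex is
$\Omega^{\bullet}_Z(\log B) \otimes \tilde V[n]$, where $\tilde V$ is the
canonical extension.

\item[(S2)] (\cite[5.2.10]{MHP}, \cite[\S2]{MHM})
The perverse nearby cycle functor $\psi_t$ is exact on mixed Hodge modules.
It commutes with duality and with projective direct images.
The weight filtration of $\psi_t\cM$ is the relative monodromy filtration of
$N$ with respect to the filtration $\psi_tW_{\bullet+1}\cM$.
If $S$ polarizes a pure $\cM$, then $\psi_tS(1 \otimes N^a)$ polarizes the
primitive part of level $a$.

\item[(S3)] (\cite[5.3.1]{MHP}, \cite[2.14]{MHM})
The direct image of a graded polarizable mixed Hodge module by a projective
morphism is strict for $F$.
The $\cH^i$ of the direct image form a cohomological functor with values in
mixed Hodge modules, and their weight filtrations are the induced ones, shifted
by $i$.
For polarized pure modules, the relative hard Lefschetz theorem holds and the
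primitive parts are polarized.

\item[(S4)] (\cite[3.21]{MHM})
A pairing on a pure Hodge module with strict support is a polarization if it is
one at the general points of the support.

\item[(S5)] (\cite[4.2.2]{MHP}, \cite[4.5]{GNA})
Consider a bigraded Hodge structure with two commuting Lefschetz operators
$\ell$ and $N$, and a form which polarizes the biprimitive parts.
Let $d_1$ be a differential with the bidegree of the first differential of a
weight spectral sequence.
Assume that $d_1$ is a morphism of Hodge structures, commutes with $\ell$ and
$N$, and is self-adjoint.
Then the cohomology of $d_1$ again satisfies both Lefschetz properties and is
polarized.
\end{itemize}

We put
\[
\Psi = R\rho_*(L|_{\bar D})[d], \qquad
W_{k+d}\Psi = R\rho^{\flat}_*(W_kK|_{\bar D^{\flat}})[d],
\]
where $\rho^{\flat}: \bar D^{\flat} \to E$ is the projection.
The monodromy of the base gives commuting operators $N_1, \dots, N_r$ on $\Psi$.
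The pairing (\ref{pairing}) and the orientation of $\bar D^{\flat}$ give a
pairing on $\Gr^W_k\Psi$ with values in the dualizing complex of $E$.
All these objects are defined globally on $E$.

\begin{Lem}\label{nearby}
Let $Z$ be a local smoothing to which $H$ extends, let $\cM$ be as in (S1), and
put $\psi = \psi_{t_r} \cdots \psi_{t_1}$.

(1) We have $\Psi = \psi\cM$ and $W_k\Psi = \psi W_{k+r}\cM$ as perverse
sheaves, for any order of the factors of $\psi$.
The operator $N_j$ is the logarithm of the monodromy of $\psi_{t_j}$.
The pairing on $\Gr^W_k\Psi$ is obtained by applying $\psi$ to a polarization of
$\Gr^W_{k+r}\cM$.

(2) For any unipotent perverse sheaf $\mathcal{K}$ on $Z$ which is constructible
along the strata of $B$,
\[
(\psi\mathcal{K})_A = \mathcal{K}_{A \cap I_0}[N_1, \dots, N_r] \Big/
\Bigl( \prod_{i \in A \cap I_j} (N_j - \nu_i) \ ; \ 1 \le j \le r \Bigr).
\]
For $i \notin I_0$, the map $\text{\rm var}_i$ is the projection.
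\end{Lem}

\begin{proof}
(1) The map $Z \to \Delta^r$ is the product of the maps $t_j$ and of a polydisk.
The real oriented blowing-up of each $t_j$ is locally a topological product
\cite[\S2]{Kawamata}.
Therefore $\psi_{t_j}$ is computed on our complexes by extending them to the
blowing-up of the $j$-th factor, restricting to a fiber, and taking the direct
image.
Doing this for all $j$, in any order, gives $R\rho^{\flat}_*$.
Over $t_1 \cdots t_r \ne 0$, the weight filtration of $\cM$ is that of
Definition~\ref{weight}, and its graded pieces are polarized by
Proposition~\ref{Gr}.
On each summand, both pairings come from the cup product and an orientation.
So they agree up to a sign, which can be checked at a general point of the
support.

(2) This is the unipotent case of \cite[3.3]{MHM}.
By \cite{Beilinson}, $\psi_{t_j}\mathcal{K}$ is the cokernel of the map from the
$!$-extension to the $*$-extension, across $t_j = 0$, of
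$\mathcal{K} \otimes \QQ[N_j]/(N_j^a)$ for $a \gg 0$.
In this twist $\nu_i$ is replaced by $\nu_i - N_j$ for $i \in I_j$.
Both extensions have the $A$-component
$\mathcal{K}_{A \setminus I_j}[N_j]/(N_j^a)$, and the map is
$\prod_{i \in A \cap I_j}(\nu_i - N_j)$.
\end{proof}

By Lemma~\ref{nearby} and (S2), the filtrations $M^0 = W$ and
$M^j = M(N_j, M^{j-1})$ exist on $\Psi$.
They are global by uniqueness.
We put $M = M^r$.
By changing the order of the factors, we see that $M(N_j, W)$ also exists for
every $j$.

We give $\Omega^{\bullet}_E(\log) \otimes V$ the filtration $F$ with
$F^p = \Omega^q_E(\log) \otimes F^{p-q}V$ in degree $q$.

\begin{Prop}\label{Hodge module}
$\Psi$ underlies a mixed Hodge module with weight filtration $M$ whose filtered
de Rham complex is $\Omega^{\bullet}_E(\log) \otimes V[d]$.
Locally this module is $\psi\cM$.
In particular, the $W_k\Psi$ are submodules, and the $N_j$ and the pairings are
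morphisms of mixed Hodge modules.
\end{Prop}

\begin{proof}
To a filtered differential complex $C$ one attaches the filtered complex of
right $\cD$-modules $C \otimes_{\cO} \cD$, whose de Rham complex is $C$.
This construction commutes with direct images \cite[\S2]{MHP}.
We embed $E$ in a projective space and apply it to
$\Omega^{\bullet}_E(\log) \otimes V[d]$.
The result is globally defined, and Theorem~\ref{comparison} gives it the
rational structure $\Psi$.
It remains to identify it locally with $\psi\cM$.
Since the choice of an embedding does not matter, we may work on $Z$.

For $0 \le j \le r$, let $\Omega^1_j$ be the quotient of $\Omega^1_Z(\log B)$ by
$dt_1/t_1, \dots, dt_j/t_j$.
Put
\[
C_j = \Omega^{\bullet}_j \otimes \tilde V/(t_1, \dots, t_j)\,[n-j], \qquad
C'_j = \Omega^{\bullet}_j \otimes \tilde V/(t_1, \dots, t_{j-1})\,[n-j],
\]
the latter for $j \ge 1$.
Then $C_r$ is our complex, and $C_j$ is the cokernel of the injective map $t_j$
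on $C'_j$.

We claim that $\Gr^F(C_j \otimes \cD)$ and $\Gr^F(C'_j \otimes \cD)$ have
cohomology only in degree $0$.
Filter them by the Hodge degree of $\tilde V$.
The graded pieces are sums of Koszul complexes, over
$\cO_Z[\xi_1, \dots, \xi_n]$ modulo the relevant $t_a$, of the following $n-j$
symbols:
the differences $x_i\xi_i - x_{i'}\xi_{i'}$ for consecutive $i, i' \in I_a$ with
$1 \le a \le j$; the $x_i\xi_i$ for the other log coordinates; and the $\xi_i$
for the remaining coordinates.
Together with $t_1, \dots, t_j$, these symbols cut out a subset of
$\{x_i\xi_i = 0 \text{ for all } i\}$, which has dimension $n$.
If $t_j$ is omitted, the dimension is at most $n+1$.
So we have regular sequences, and the claim follows.
We obtain filtered $\cD$-modules $\cM_j = \cH^0(C_j \otimes \cD)$ and
$\cN_j = \cH^0(C'_j \otimes \cD)$, and an exact sequence
\begin{equation}\label{exact}
0 \to \Gr^F\cN_j \xrightarrow{\ t_j\ } \Gr^F\cN_j \to \Gr^F\cM_j \to 0 .
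\end{equation}

We have $\cM_0 = \cM$ by (S1).
We prove by induction that $\cM_j = \psi_{t}\cM_{j-1}$ as filtered modules,
where $t = t_j$.
Let $\gamma$ be the graph embedding of $t$.
Then $\gamma_*\cM_{j-1}$ is represented by $C_{j-1} \otimes \cD_Z[\partial_t]$.
The exact sequence
\[
0 \to (dt/t) \wedge C'_j \to C_{j-1} \to C'_j[1] \to 0
\]
exhibits this complex as the cone of an operator on
$C'_j \otimes \cD_Z[\partial_t]$ whose leading term is $t\partial_t$.
After inverting $t$, this operator is injective with cokernel
$C'_j \otimes \cD_Z[t^{-1}]$.
Therefore
\[
\cN_j[t^{-1}] = (\gamma_*\cM_{j-1})[t^{-1}],
\]
compatibly with the filtrations on $t \ne 0$.
Under this identification $t\partial_t$ acts by the Gauss-Manin connection, that
is, by the Lie derivative along any of the fields $x_i\partial_i$ with
$i \in I_j$.
In particular it preserves $\cN_j$.

This action is nilpotent on $\cN_j/t\cN_j = \cM_j$.
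To see it, filter $\tilde V$ by flat subbundles with trivial quotients.
Writing $I_j = \{1, \dots, l\}$, filter $\cO/(t)$ with the quotients
$x_1 \cdots x_{i-1}\cO/(x_1 \cdots x_i)$.
On the $i$-th quotient of the complex, the Lie derivative along $x_i\partial_i$
is zero.

Hence $\cN_j$ is the member of the Kashiwara-Malgrange filtration whose quotient
by $t$ is $\psi_t\cM_{j-1}$.
The Hodge filtration on this member consists of the sections which lie in $F_p$
on $t \ne 0$ \cite[3.2.2]{MHP}.
By (\ref{exact}), $\cN_j/F_p\cN_j$ has no $t$-torsion, so this is our
filtration.
The indices agree, as one sees for constant coefficients and smooth $t$.
This completes the induction.

Finally we compare the two isomorphisms between $\Psi_{\CC}$ and the de Rham
complex of $\cM_r$, namely that of Theorem~\ref{comparison} and that of Saito.
Both are defined for all unipotent local systems $L$ and are natural in $L$.
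They agree on the open strata of $E$, where both are the evaluation at
$t_j = \log t_j = 0$.
Put $R = \CC[[\nu_i]]$.
By Lemma~\ref{nearby}~(2), a natural automorphism of $\Psi_A$ is an automorphism
of the $R$-module
$R[N_1, \dots, N_r]/(\prod_{i \in A \cap I_j}(N_j - \nu_i))_j$.
The maps var embed this module into the sum of the copies of $R$ attached to the
open strata.
So a natural automorphism of $\Psi$ which is trivial on the open strata is
trivial, and the two isomorphisms agree.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Monodromy}

We prove that the cohomology of $\Psi$ is a mixed nilpotent orbit.
For $c \in \RR_{>0}^r$ we put $N_c = \sum_j c_jN_j$.
Rational values of $c$ would not be enough here, by an example of Kato
\cite[4.5]{FN2}.

\begin{Defn}
Let $\Phi$ be a mixed Hodge module with weight filtration $M$ and commuting
morphisms $N_j: \Phi \to \Phi(-1)$.
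We call $\Phi$ {\it $N$-pure} of weight $k$ if there is an isomorphism
$S: \Phi \cong (\mathbb{D}\Phi)(-k)$, for which the $N_j$ are skew, such that
the following holds for all $c$: we have $M = W(N_c)[k]$, and
$S(1 \otimes N_c^a)$ polarizes the primitive part of $\Gr^M_{k+a}\Phi$.
\end{Defn}

By (S4) and (N1), the condition on $c$ means that each strict support component
of $\Gr^M\Phi$ is a nilpotent orbit at the general points of its support.

The next lemma is essentially due to Kashiwara (see \cite[3.19]{MHM} and the
appendix there).
We include a proof of the form we need.

\begin{Lem}\label{bundle}
Let $G$ be a nilpotent orbit for a cone $\sigma$, and let
$\nu_1, \dots, \nu_l \in \sigma$.
Then $\tilde G = G[N]/\prod_{i=1}^l (N - \nu_i)$ underlies a nilpotent orbit for
the cone generated by $\sigma$ and $N$.
\end{Lem}

\begin{proof}
We may assume that $G = \bigoplus G_a$ is split, with the grading centered at
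$0$.
Let $N$ have type $(-1,-1)$, and give $uN^b$ the degree $a - 2b + l - 1$ for
$u \in G_a$.
There is a unique form $\tilde S$ on $\tilde G$ for which $N$ and $\sigma$ are
skew and such that, for $u, v \in G$, the value $\tilde S(u, N^bv)$ is $0$ for
$b < l-1$ and is $S(u,v)$ for $b = l-1$.

An interior point of the new cone is $N' = cN + \nu$, with $c > 0$ and $\nu$
interior to $\sigma$.
We have $\tilde G = G[N']/\prod (N' - c\nu_i - \nu)$, and this description
changes $\tilde S$ only by a positive factor.
So it suffices to show that $N$ polarizes $\tilde G$ when all the $\nu_i$ are
interior.
If they are all equal, then $\tilde G$ is the tensor product of $G$ with a
Jordan block, and the assertion holds.
By continuity in the $\nu_i$, it suffices to show that $N^a$ is injective on
$\tilde G_a$ for $a > 0$.

We use induction on $l + \dim G$; the case $l = 1$ is clear.
Let $x \in \tilde G_a$ have type $(p,q)$ and satisfy $N^ax = 0$.
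Let $x'$ be its image in $G[N]/\prod_{i \ge 2}(N - \nu_i)$, and let $x''$ be its
image in the module built from $G/\ker\nu_1$ and all the $\nu_i$.
Both are primitive of degree $a-1$.
Writing $N = (N - \nu_1) + \nu_1$, we get
\[
0 = \tilde S(x, N^a\bar x)
= \tilde S'(x', N^{a-1}\bar x') + \tilde S''(x'', N^{a-1}\bar x''),
\]
where $\tilde S'$ and $\tilde S''$ are the forms of these two modules.
By (N2) and the induction hypothesis, both terms are non-negative after
multiplication by $\sqrt{-1}^{\,p-q}$, and they vanish only if $x' = x'' = 0$.
From $x' = 0$ we get $x = u\prod_{i \ge 2}(N - \nu_i)$ with $u \in G_{a+l-1}$.
From $x'' = 0$ we get $\nu_1u = 0$.
Since $\nu_1$ is injective in positive degrees, $u = 0$.
\end{proof}

\begin{Prop}\label{main1}
$\Gr^W_k\Psi$ is $N$-pure of weight $k$ for the pairing of \S4.
\end{Prop}

\begin{proof}
The question is local.
By Proposition~\ref{Gr} and Lemma~\ref{nearby}, it suffices to treat
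$\Phi = \psi\mathcal{P}$, where $\mathcal{P}$ is the intersection complex of the
polarized variation on one $L_{J,\bullet}$.
Let $G$ be the limit nilpotent orbit of this variation at the origin.
For $J \subset A \subset I_0$, the space $\mathcal{P}_A$ is the image of
$\prod_{i \in A \setminus J}\nu_i$ on $G$, and it is zero for the other
$A \subset I_0$.
By (N2), it is a nilpotent orbit for the $\nu_i$.
We apply Lemma~\ref{bundle} $r$ times to the formula in Lemma~\ref{nearby}~(2).
It follows that every $\Phi_A$ underlies a nilpotent orbit whose cone contains
$N_1, \dots, N_r$.
By (N1), $W(N_c)[k]$ is independent of $c$ on $\Phi_A$, and it is the iterated
relative monodromy filtration.
Since the functors $\Phi \mapsto \Phi_A$ are exact and jointly faithful,
$M = W(N_c)[k]$ on $\Phi$ for all $c$.

Let $G'$ be the fiber of a strict support component of $\Gr^M\Phi$ at a general
point.
We have shown that every $N_c$ has the Lefschetz property on $G'$.
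By continuity, it suffices to find one $N_c$ which polarizes $G'$.
By (S2), applied $r$ times, the $N_j$ define commuting polarized Lefschetz
structures on $\Gr^{M^r} \cdots \Gr^{M^1}G'$.
Hence their sum polarizes this space.

Suppose that some $N_c$ polarizes $\Gr^{M^j} \cdots \Gr^{M^1}G'$.
Split the filtration $M^j$ of $\Gr^{M^{j-1}} \cdots \Gr^{M^1}G'$ by graded Hodge
substructures.
Let $\lambda > 0$ act by $\lambda^a$ on the summand of weight $k+a$.
The operators $N_1, \dots, N_j$ lower $M^j$ by $2$, and the other $N_i$ preserve
it.
As $\lambda \to \infty$, the conjugate of
$\lambda^2\sum_{i \le j} c_iN_i + \sum_{i > j} c_iN_i$ tends to the graded
operator $N_c$, and the transform of the form tends to the graded form.
Being a polarization is an open condition.
So this operator polarizes $\Gr^{M^{j-1}} \cdots \Gr^{M^1}G'$ for large
$\lambda$.
We conclude by descending induction on $j$.
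\end{proof}

For $r = 1$, the argument below is that of Saito (\cite[5.3.4]{MHP},
\cite[2.15]{MHM}).
For general $r$, we use the nilpotent orbits of all the operators to supply the
Hodge structures needed for one of them.

\begin{Prop}\label{main2}
The module $\Psi$ is graded polarizable.
Let $W_{k+m}H^m(E,\Psi)$ be the image of $H^m(E,W_k\Psi)$.
Then the spectral sequence of $W$ degenerates at $E_2$, and
$(H^m(E,\Psi), W, F)$ is a mixed nilpotent orbit for $N_1, \dots, N_r$.
The weight filtration of the mixed Hodge structure $H^m(E,\Psi)$ is $M(N_c,W)$.
\end{Prop}

\begin{proof}
Put $N = \sum_j N_j$ and $F_u = \exp(\sqrt{-1}uN)F$ for $u \gg 0$.
By Proposition~\ref{main1} we have $M = M(N,W)$ on $\Psi$.
So $\Gr^M\Psi$ is polarizable by (N4), and (S3) applies to all subquotients of
$\Psi$.
Fix an ample class $\ell$ on $E$.

{\it Step 1.}
Let $\Phi$ be $N$-pure of weight $k$.
By (S3), the term $E_1 = H^*(E, \Gr^M\Phi)$ of the spectral sequence of $M$
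satisfies the hypotheses of (S5) for $\ell$ and any $N_c$.
Hence $E_2 = \Gr^MH^*(E,\Phi)$ satisfies the conclusions.
The cup product pairing on $H^*(E,\Phi)$ is a morphism of mixed Hodge
structures.
By (N1), $H^m(E,\Phi)$ is a nilpotent orbit of weight $k+m$.
Its form is obtained from the cup product and the Lefschetz decomposition for
$\ell$.

{\it Step 2.}
Let $W$ be any filtration with $N$-pure graded pieces of the corresponding
weights.
Its spectral sequence is one of mixed Hodge structures for $(M,F)$, and the
differentials commute with the $N_j$.
So they are real and strictly compatible with $F_u$.
By Step 1, the $E_1$ terms are polarized Hodge structures for $F_u$, and $d_1$ is
a morphism of Hodge structures.
Therefore $E_2$ is identified with the orthogonal complement of the image of
$d_1$ in its kernel.
This is a direct summand of $E_1$ which is stable under the $N_j$, and it is a
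nilpotent orbit.
The higher differentials lower the weight.
They vanish, because a real filtered map from a pure Hodge structure to one of
lower weight is zero.
Thus each $\Gr^W_kH^m$ is a nilpotent orbit of weight $k$, and $(H^m, W, F_u)$
is a mixed Hodge structure.
Applied to $\Psi$, this proves everything except the existence of the relative
monodromy filtrations on the boundary of the cone.
By (N3) and symmetry, it remains to construct $M(N_1,W)$ on $H^m(E,\Psi)$.

{\it Step 3.}
The filtration $M^1 = M(N_1,W)$ of $\Psi$ is a filtration by submodules, because
it is given by a universal formula.
We give cohomology groups the induced filtration $M^1$, shifted by the degree.
The functor $\Gr^M$ is exact, so it commutes with forming $W(N_1)$ and its
primitive parts.
By (N1) and (S4), the primitive part of $\Gr^{M^1}_{k+a}\Gr^W_k\Psi$ is $N$-pure
of weight $k+a$ for the pairing $S_k(1 \otimes N_1^a)$.
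By (N4), Step 2 now applies to the filtration $M^1$ on every subquotient
$W_b\Psi/W_a\Psi$.

Consider $\Phi = \Gr^W_k\Psi$.
By Step 1, the term $E_1 = H^*(E, \Gr^{M^1}\Phi)$, with the Hodge filtration
$F_u$, satisfies the hypotheses of (S5) for $\ell$ and $N_1$.
By Step 2, its cohomology is $\Gr^{M^1}H^*(E,\Phi)$.
Hence
\begin{equation}\label{on Gr}
M^1 = W(N_1)[k+m] \quad \text{on } H^m(E, \Gr^W_k\Psi).
\end{equation}

{\it Step 4.}
Let $0 \to \Phi' \to \Phi \to \Phi'' \to 0$ be the exact sequence of
subquotients attached to three members of $W$.
By (N4), it splits after applying $\Gr^{M^1}_a$.
So the connecting map sends $H^m(M^1_a\Phi'')$ into the image of
$H^{m+1}(M^1_{a-1}\Phi')$.
In other words, it preserves the shifted filtration $M^1$.
Thus all the maps in the long exact sequence are morphisms of mixed Hodge
structures for $(M^1, F_u)$.

It follows that the spectral sequence of $W$ is one of mixed Hodge structures
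for $(M^1, F_u)$.
The filtration which $M^1$ induces on $\Gr^W_{k+m}H^m(E,\Psi)$ is therefore the
one induced on $E_2$ from $H^m(E, \Gr^W_k\Psi)$.
By Step 2, the kernel and the image of $d_1$ are direct summands as
$N_1$-modules.
So (\ref{on Gr}) shows that this filtration is $W(N_1)[k+m]$.
Since $N_1$ lowers $M^1$ by $2$, we get $M^1 = M(N_1,W)$ on $H^m(E,\Psi)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Cohomological mixed Hodge complex}

We return to a general $f$.

\begin{Thm}\label{main}
Let $f: X \to Y$ be a projective, log smooth and saturated morphism of fs log
analytic spaces.
Let $H = (L,W,V,F)$ be a graded polarized variation of log mixed Hodge structure
on $X$, and put $C = \Omega^{\bullet}_{X/Y}(\log) \otimes V$.

(1) For every $\bar y \in Y^{\#}$, there are filtrations $M$ such that
\[
\{(R\rho_*(L|_{\bar D}), M),\ (\Omega^{\bullet}_E(\log) \otimes V, M, F)\}
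\]
is a cohomological mixed Hodge complex on the fiber $E$, in the sense of
\cite[8.1.6]{Hodge3}.

(2) The sheaves $R^mf_*C$ and $R^mf_*\Gr_F^pC$ are locally free and commute with
base change.
The spectral sequence of $F$ degenerates at $E_1$.

(3) The local system $R^mf^{\#}_*L$ has a canonical filtration $W$ for which
\[
(R^mf^{\#}_*L,\ W,\ R^mf_*C,\ F)
\]
is a graded polarizable variation of log mixed Hodge structure on $Y$.
The filtration $W$ is functorial in $H$ and commutes with base change.
The weight filtration of the mixed Hodge structure on $H^m(\bar D, L)$ given by
(1) is $M(N,W)$, for every interior point $N$ of $\sigma_y$.
\end{Thm}

Besides Propositions~\ref{main1} and \ref{main2}, the proof needs the following
comparison of models.

\begin{Prop}\label{independence}
Let $E$ be projective and semistable over a log point $y$, and let $H$ be
smoothable on $E$.
Let $\pi: E' \to E$ be a model over a morphism $o \to y$, where $o$ is a log
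point of rank one.
Then $H$ is smoothable on $E'$, and $E$ and $E'$ define the same filtration $W$
on $H^m(\bar D, L)$.
\end{Prop}

\begin{proof}
Let $\Psi'$ be the object of \S4 for $E'$.
We have $R\pi_*\Psi' = \Psi$ by Theorem~\ref{comparison}~(1).

Let $Z$ be a local smoothing of $E$ to which $H$ extends.
Let $Z_1$ be its base change by a monomial curve $\Delta \to \Delta^r$ extending
$o \to y$, and let $t$ be the coordinate of $\Delta$.
The subdivision which defines $\pi$ gives a projective modification
$\pi: Z' \to Z_1$.
Then $Z'$ is a smoothing of $E'$, and $\tilde H$ pulls back to it.
Over $t \ne 0$, both $Z'$ and $Z_1$ are manifolds with normal crossing
boundaries, and $\pi$ is an isomorphism off the boundaries.
So the mixed Hodge modules $\cM'$ and $\cM_1$ given there by (S1) satisfy
$\pi_*\cM' = \cM_1$.
As in Lemma~\ref{nearby}, we have
\[
\psi_tW_{k+1}\cM' = W_k\Psi', \qquad \psi_tW_{k+1}\cM_1 = W_k\Psi .
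\]
For the second equality, note that $Z_1^{\flat} \to \Delta^{\#}$ is a base change
of $Z^{\flat} \to (\Delta^r)^{\#}$, and so is locally a product.

Put $\mathcal{A}_k = R\pi_*W_k\Psi'$ and $\mathcal{G}_k = R\pi_*\Gr^W_k\Psi'$,
and write $\cH^i$ for perverse cohomology.
There is a triangle $\mathcal{G}_{k+1}[-1] \to \mathcal{A}_k \to
\mathcal{A}_{k+1}$.
We claim the following.

(a) The image of $\cH^0\mathcal{A}_k$ in $\Psi$ is $W_k\Psi$.

(b) $\mathcal{G}_{k+1}$ is the direct sum of its shifted perverse cohomology
sheaves.

(c) For $i \ge 1$, the map $\cH^{i-1}\mathcal{G}_{k+1} \to \cH^i\mathcal{A}_k$
is a split surjection.

Assertion (a) is local, and it follows from (S3) by applying $\psi_t$.
In the same way, a $\pi$-ample class on $E'$ satisfies the relative hard
Lefschetz theorem on $\mathcal{G}_{k+1}$.
This gives (b) globally, by Deligne's criterion \cite{Lefschetz}.

For (c), put $w = k+1$.
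Since $\cH^i\pi_*\cM' = 0$, the module $\cH^i\pi_*W_w\cM'$ is a quotient of
$\cH^{i-1}\pi_*(\cM'/W_w)$.
The former has weights $\le w+i$, and the latter has weights $\ge w+i$.
So the former is pure, and $\cH^{i-1}\pi_*\Gr^W_{w+1}\cM'$ surjects onto it.
Hence the map in (c) is surjective, and its kernel is locally $\psi_t$ of a
Hodge submodule.
The pairing on $\Gr^W_{k+1}\Psi'$ and the Lefschetz decomposition give a global
pairing on $\cH^{i-1}\mathcal{G}_{k+1}$.
Locally it is $\psi_t$ of a polarization, so it is non-degenerate on this
kernel.
The orthogonal complement gives a global splitting.

By (b) and (c), there is a morphism
\[
\mathcal{B} = \bigoplus_{i \ge 1} \cH^i\mathcal{A}_k[-i] \to
\mathcal{G}_{k+1}[-1] \to \mathcal{A}_k
\]
which is an isomorphism on $\cH^i$ for $i \ge 1$.
Therefore $\mathcal{A}_k = {}^p\tau_{\le 0}\mathcal{A}_k \oplus \mathcal{B}$.
The summand $\mathcal{B}$ maps to zero in $\mathcal{A}_{k+1}$, hence in $\Psi$.
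The map from the other summand to $\Psi$ factors through $\cH^0\mathcal{A}_k$,
hence through $W_k\Psi$ by (a).
So the filtration $W'$ which $E'$ defines on $H^m(\bar D, L)$ is contained in
$W$.

The two Hodge filtrations agree by Lemma~\ref{fiber of model}~(1).
The monodromy logarithm $N$ of $o$ is interior to $\sigma_y$.
By Proposition~\ref{main2}, both $W'$ and $W$ form a mixed Hodge structure with
$\exp(\sqrt{-1}uN)F$ for $u \gg 0$.
The identity is a bijective morphism between them, so $W' = W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) Take a good model near $y$, and a fiber $\pi: E' \to E$ of it at a point
over $\bar y$.
By Propositions~\ref{smoothable}, \ref{Hodge module} and \ref{main2}, we have a
graded polarizable mixed Hodge module $\Psi$ on $E'$.
By (S3), the complex $\Psi[-d]$ with the filtration $M_{\bullet+d}$, together
with its filtered de Rham complex, is a cohomological mixed Hodge complex on
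$E'$.
Its direct image by $\pi$ is one on $E$.
By Theorem~\ref{comparison}~(1) and Lemma~\ref{fiber of model}~(1), the
underlying complexes are those in the statement, with the stated filtration $F$.

(2) Since $f$ is flat and proper, the $Rf_*\Gr_F^pC$ are perfect and commute
with base change.
So near $y$ we can represent $Rf_*C$ by a finite filtered complex of free
modules, with free graded pieces, such that $\Gr_F$ of the differential vanishes
at $y$.
By (1), the spectral sequence of $F$ degenerates at $y$.
Hence the differential itself vanishes at $y$.
The stalks of $\cO_{Y^{\#}}$ are polynomial rings over those of $\cO_Y$, so the
cohomology of our complex is free by Theorem~\ref{comparison}.
A complex of free modules over a local ring, with free cohomology and with
differential vanishing at the closed point, has zero differential.
This proves (2).

(3) Let $f': X' \to Y'$ be a good model over a relatively compact open set $U$.
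The local system $R^mf'^{\#}_*L$ is the pull-back of $R^mf^{\#}_*L$.
By Proposition~\ref{Gr}, Definition~\ref{weight} filters it by local systems.
The pairing (\ref{pairing}) and a relatively ample class give flat forms on the
$E_1$ terms of the spectral sequence of $W$.
By Steps 1 and 2 in the proof of Proposition~\ref{main2}, they induce flat forms
on the $\Gr^W_k$.
With these forms we have a mixed nilpotent orbit at every point of $Y'$.
The map $Y'^{\#} \to U^{\#}$ is proper and surjective with connected fibers, so
the filtration and the forms descend to $U^{\#}$.

We check Definition~\ref{LMH} on $U$.
The Gauss-Manin connection satisfies Griffiths transversality, by the usual
argument with the filtration of the absolute log de Rham complex.
Let $y \in U$.
Fujisawa and Nakayama \cite[Proposition 4.3]{FN2} proved that a pure object with
a bilinear form on a log point, satisfying transversality, is a nilpotent orbit
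if this holds at every point of a log modification.
A root construction changes neither the real cones nor the filtrations.
So each $\Gr^W_k$ is a nilpotent orbit for $\sigma_y$.
Every extremal ray of $\sigma_y$ is a ray of $\sigma_{y'}$ for some $y' \in Y'$
over $y$, so $M(N,W)$ exists on it.
By (N3), we have a mixed nilpotent orbit at $y$.
The last sentence of (3) follows from (N3) and Proposition~\ref{main2}.

Next we show that $W$ does not depend on the model.
Given two good models near $y$, choose a morphism $o \to y$ from a log point of
rank one.
After a ramified covering of $o$, it lifts to both of their bases.
After a further covering, the construction in Proposition~\ref{good model} gives
a model of $E$ over $o$ which dominates the two corresponding fibers.
By Proposition~\ref{independence}, the two filtrations agree at a point over
$y$.
Being locally constant, they agree near $\rho_Y^{-1}(y)$.
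Hence $W$ is defined on all of $Y^{\#}$.
For a base change $Y_1 \to Y$, we apply the same argument to a morphism
$o \to y_1 \to y$, and we see that $W$ commutes with the base change.
Functoriality in $H$ is clear from Definition~\ref{weight}.

It remains to polarize $\Gr^W_k$ on all of $Y$, which we may assume connected.
Consider the connected relatively compact open sets $U$ which contain a fixed
point.
Let $\mathcal{S}_U$ be the space of flat rational forms on $\Gr^W_k$ over
$U^{\#}$ which satisfy $S(F^p, F^{k-p+1}) = 0$ at every point.
These spaces have finite dimension, and the restriction maps are injective.
Choose $U$ with $\dim\mathcal{S}_U$ minimal, and choose a polarization
$S \in \mathcal{S}_U$.
Then $S$ extends uniquely to an element of $\mathcal{S}_{U_1}$ for every
$U_1 \supset U$.
Let $S_1$ be a polarization over $U_1$, and write $S = S_1(\alpha\cdot, \cdot)$.
The endomorphism $\alpha$ is flat, preserves $F$ at every point, and is
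self-adjoint for the Hodge metrics of $S_1$.
Its eigenvalues are constant, and they are positive over $U$.
Therefore $S$ is a polarization over every $U_1$, and hence over $Y$.
\end{proof}

For $H = \QQ$ and a weakly semistable morphism onto a smooth variety, part (1)
is the existence statement of \cite[Theorem 5.2]{Kawamata}, although our
filtration on the complex is constructed differently.
At a point where the log structure of $Y$ is trivial, the construction gives the
usual mixed Hodge structure on the cohomology of the complement of the boundary
in the fiber.

By \cite[Scholie 8.1.9]{Hodge3}, Theorem~\ref{main} has the following
consequence.

\begin{Cor}
On every fiber, the spectral sequence of $M$ converging to $H^*(\bar D, L)$
degenerates at $E_2$, and the spectral sequence of $F$ degenerates at $E_1$.
For constant coefficients, $R^qf_*\Omega^p_{X/Y}(\log)$ is locally free for all
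$p$ and $q$, with no assumption on $Y$.
\end{Cor}

If $f$ is vertical, then a model has no horizontal coordinates, and $W_kK$ is
simply $W_kL$.
In general $W_kK = 0$ whenever $W_kL = 0$.
So we obtain:

\begin{Cor}
If $H$ has weights $\ge w$, then its $m$-th direct image has weights $\ge w+m$.
If $f$ is vertical and $H$ is pure of weight $w$, then the direct image is pure
of weight $w+m$.
\end{Cor}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
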